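\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tg}{\tilde g}
\newcommand{\tm}{\tilde m}
\newcommand{\ej}{\mathfrak m_\ep}

\begin{document}

\title{Zero inertia limits for Newtonian aggregation:\\ convergence up to blow-up and ejection of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the zero inertia limit of a kinetic aggregation model for potentials as singular as the Newtonian one, of either sign. We prove that the limit holds at the optimal rate for as long as the first-order equation has a H\"older continuous solution. We then show that, for Newtonian attraction in three dimensions, the limit cannot in general be continued past blow-up. For a class of smooth, compactly supported data that do not depend on the inertia $\ep$, a fixed fraction of the mass is ejected at the blow-up time to a distance exponentially large in $1/\ep$. The proof combines a virial argument for the rebound of the collapsing core with the method of characteristics.
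\end{abstract}

\section{Introduction}
\label{sect:intro}

This paper concerns the range of validity of a basic model of collective behaviour. In this model a population density $\rho(t,x)$ in $\R^d$ is carried by the velocity field that it generates:
\begin{equation}\label{eq:aggre}
\rho_t+\nabla\cdot(\rho u)=0,\qquad u=-\nabla K*\rho .
\end{equation}
Equation \eqref{eq:aggre} is widely used for biological swarms \cite{MEK,FHK}, and much of its theory deals with singular potentials $K$. The central example is the Newtonian potential $\Gamma$, defined by $\Delta\Gamma=\delta$. For $K=\Gamma$, smooth solutions blow up at the time $T_*=1/\|\rho_0\|_{L^\infty}$ \cite{BLL}. Radially decreasing solutions can be continued as measures, with a Dirac mass at the origin that absorbs the population \cite{BGL}. For milder singularities there is a general theory of measure solutions \cite{CDFLS}.

Individuals in \eqref{eq:aggre} adopt the velocity $u$ instantly. If they have a small inertia $\ep>0$, they obey Newton's law with friction, and their density $f_\ep(t,x,v)$ in phase space solves
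\begin{equation}\label{eq:kinetic}
\partial_tf_\ep+v\cdot\nabla_xf_\ep=\frac1\ep\nabla_v\cdot\big((v+\nabla K*\rho_\ep)f_\ep\big),\qquad
\rho_\ep=\int f_\ep\,dv,\qquad f_\ep|_{t=0}=f_0 .
\end{equation}
For $K=\Gamma$ this is the gravitational Vlasov--Poisson system with friction. The first-order model is justified to the extent that it describes \eqref{eq:kinetic} as $\ep\to0$.

This limit was first studied by Jabin \cite{Jabin}. Fetecau and Sun \cite{FS} proved it for measure solutions and for all times when $\nabla K\in W^{1,\infty}$, leaving singular potentials open. Quantitative estimates were obtained by Carrillo and Choi \cite{CC}. Choi and Jung \cite{CJ} treated repulsive Coulomb and Riesz potentials by a modulated energy, which loses its sign for attraction. With diffusion in velocity, the related high-field limit is known for both signs in one dimension \cite{NPS} and for repulsion in higher dimensions \cite{GNPS}. Newtonian attraction is allowed in \cite{CCP,CT}, where diffusion survives in the limit. Two questions remain. Does the limit hold for Newtonian attraction without diffusion? If it does, does inertia select a continuation of \eqref{eq:aggre} after blow-up?

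We answer the first question positively (Theorem \ref{thm:conv}). In any dimension $d\ge2$ we allow
\begin{equation}\label{eq:K}
K=\kappa\Gamma+U,\qquad \kappa\in\R,\quad U\in W^{2,1}_{\rm loc}(\R^d).
\end{equation}
This class contains the Morse potentials, all power laws less singular than $\Gamma$, and the potentials of \cite{FS}. For $C^1$ data we prove that $\rho_\ep$ is within $O(\ep)$ of $\rho$ in Wasserstein distance for as long as $\rho$ is H\"older continuous. For $K=\Gamma$ this covers every $T<T_*$.

Our main result (Theorem \ref{thm:eject}) is a negative answer to the second question. Let $d=3$, $K=\Gamma$ and $f_0=\rho_0(x)g(v)$. Suppose that $\rho_0$ is radially decreasing and constant near the origin, and that $g$ is, for instance, a Maxwellian cut off far in its tail. Then there is $c>0$ such that
\[
\liminf_{\ep\to0}\int_{|x|\ge e^{T_*/(2\ep)}}\rho_\ep(t,x)\,dx\ \ge\ c\qquad\text{for every }t>T_* .
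\]
The first-order model predicts that all the mass gathers at a point. With inertia, however small, a fixed part of it leaves every bounded set. No subsequence of $\rho_\ep(t)$ converges to a probability measure, so the failure cannot be repaired by choosing another mass-preserving continuation. For a generic radially decreasing $\rho_0$, we deduce that convergence in $W_1$, the metric used in \cite{FS}, holds at all times before $T_*$ and fails at all times after $T_*$ (Corollary \ref{cor:generic}).

The reason is that the flat core contracts to a size of order $\ep e^{-2T_*/\ep}$. At that scale friction is negligible and the core rebounds. Individuals that arrive slightly late fall into a deep potential well and climb out of a shallower one. This mechanism is known from simulations of frictionless cold collapse; see Joyce, Marcos and Sylos Labini \cite{JMS}. It does not follow from conservation laws alone, since Kurth's solution \cite{Kurth} rebounds without ejecting anything. We cannot compute the rebound, so we argue by contradiction. If nothing is ejected, a virial identity forces the core to re-expand self-similarly, and a self-similar expansion ejects the late arrivals.

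Several tools are borrowed. That strong friction prevents characteristics from crossing was used by H\"ofer \cite{Hofer} for the Vlasov--Stokes system. Splitting a kinetic solution into monokinetic layers is the multiphasic point of view, see \cite{BEH}. Comoving coordinates are standard in cosmology, and the virial argument is modelled on the classical analysis of parabolic motions in celestial mechanics \cite{Saari}.

We point out two limitations. The constants in Theorem \ref{thm:eject} are not explicit. Also, we start from the kinetic equation. Its derivation from point particles with Newtonian forces in three dimensions is an open problem \cite{DJ}, which we do not solve here.

The paper is organized as follows. Section \ref{sect:ode} treats the ODE for a collapsing ball, which fixes the scales of the problem. Section \ref{sect:kinetic} collects the well-posedness theory for \eqref{eq:kinetic}. Section \ref{sect:estimates} contains estimates that are uniform in $\ep$, and Section \ref{sect:conv} deduces the convergence theorem. The ejection of mass is proved in Section \ref{sect:eject}.

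\section{The ODE model for a collapsing ball}
\label{sect:ode}

Let $d=3$, $K=\Gamma$ and $\mu=2/9$. A unit ball of density $3\mu$ has blow-up time $T_*=3/2$. If it starts at rest and has inertia $\ep$, its radius solves
\begin{equation}\label{eq:a}
\ep\ddot a+\dot a=-\mu a^{-2},\qquad a(0)=1,\quad\dot a(0)=0 .
\end{equation}
Let $T_\ep$ be the time at which $a$ vanishes. Fix $V>0$, which will be the largest initial speed. We define a length $\lambda$, a reduced friction $\nu$, an inner time $\tau$ and an inner radius $A$ by
\begin{equation}\label{eq:scales}
\lambda=9\ep V^2e^{-2T_\ep/\ep},\qquad \nu=\sqrt{\lambda^3/\ep},\qquad t=T_\ep+\ep\nu\tau,\qquad A=a/\lambda .
\end{equation}
For $t<T_\ep$ we also set
\begin{equation}\label{eq:s}
s=V\int_0^t\frac{e^{-t'/\ep}}{a(t')^2}\,dt',\qquad k=\frac{\mu a\,e^{2t/\ep}}{\ep V^2}.
\end{equation}
These definitions give
\begin{equation}\label{eq:ident}
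A^2\frac{ds}{d\tau}=\frac13e^{-\nu\tau},\qquad k=2Ae^{2\nu\tau}.
\end{equation}

\begin{Lemma}[Asymptotics of the collapse]\label{lem:ode}
The radius $a$ is decreasing, $T_\ep\ge T_*$, and $T_\ep\to T_*$ as $\ep\to0$. Moreover
\[
A\to|\tau|^{2/3}\quad\text{and}\quad s\to|\tau|^{-1/3}\qquad\text{in }C^1_{\rm loc}(-\infty,0),
\]
and $k$, as a function of $s$, converges to $2/s^2$ locally uniformly on $(0,\infty)$.
\end{Lemma}

\begin{proof}
We have
\begin{equation}\label{eq:adot}
-\dot a(t)=\frac1\ep\int_0^te^{-(t-t')/\ep}\mu a(t')^{-2}\,dt' .
\end{equation}
Hence $0<-\dot a\le\mu a^{-2}$ for $t>0$. So $a$ is concave and $a^3\ge1-t/T_*$. For fixed $t\in(0,T_*)$, Tikhonov's theorem \cite{Tikhonov} shows that $a$ and $\dot a$ converge to $(1-t/T_*)^{1/3}$ and its derivative. By concavity, $T_\ep\le t+a/|\dot a|\to t+3(T_*-t)$. Therefore $T_\ep\to T_*$.

The energy identity for \eqref{eq:a} reads
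\[
\frac\ep2\dot a^2=\frac\mu a-\mu-\int_a^1|\dot a|\,da .
\]
It gives $\ep\dot a^2\le2\mu/a$, so the integral is $O(\ep^{-1/2})$. Uniformly in the range $a\le\ep$ we thus have $(dA/d\tau)^2=(1+o(1))2\mu/A$. It follows that $A=(1+o(1))|\tau|^{2/3}$ and $\nu|\tau|=O(\ep)$ in this range. The range begins at a value of $\tau$ that tends to $-\infty$. At that moment $s=o(1)$, since $a^3\ge1/2$ for $t\le T_*/2$ and $e^{-t/\ep}$ is exponentially small afterwards. The remaining claims follow from \eqref{eq:ident}.
\end{proof}

\section{Kinetic model and its well-posedness}
\label{sect:kinetic}

\subsection{Classical solutions}

Throughout, $K$ satisfies \eqref{eq:K} and $0\le f_0\in C^1_c(\R^{2d})$. Put $E_\ep=-\nabla K*\rho_\ep$. The characteristic $X_\ep(t;x,v)$ solves
\begin{equation}\label{eq:char}
\ep\ddot X_\ep+\dot X_\ep=E_\ep(t,X_\ep),\qquad X_\ep(0)=x,\quad\dot X_\ep(0)=v .
\end{equation}
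The solution $f_\ep(t)$ is the push-forward of $f_0$ by $(X_\ep,\dot X_\ep)$, and $f_\ep(t,X_\ep,\dot X_\ep)=e^{dt/\ep}f_0(x,v)$. We use two integrated forms of \eqref{eq:char}:
\begin{align}
\dot X_\ep(t)&=e^{-t/\ep}v+\frac1\ep\int_0^te^{-(t-t')/\ep}E_\ep(t',X_\ep(t'))\,dt',\label{eq:vel}\\
X_\ep(t)&=x+\ep\big(v-\dot X_\ep(t)\big)+\int_0^tE_\ep(t',X_\ep(t'))\,dt'.\label{eq:pos}
\end{align}

For fixed $\ep$, equation \eqref{eq:kinetic} has a unique maximal $C^1$ solution with compact support, and this solution continues as long as its support stays bounded. This is the classical local theory for the Vlasov--Poisson system \cite{Batt}, \cite[Theorem 1.1]{Rein}. Indeed, the substitution $t'=\ep(1-e^{-t/\ep})$, $v'=e^{t/\ep}v$ removes the friction and multiplies the force by $\ep^{-1}e^{2t/\ep}$. The classical proof uses only the bounds
\[
\|E\|_{L^\infty}\le C\|\rho\|_{L^\infty},\qquad \|\nabla E\|_{L^\infty}\le C(1+\|\rho\|_{L^\infty})\log(e+\|\nabla\rho\|_{L^\infty})
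\]
on bounded sets, and $U$ contributes at most $C\|\rho\|_{L^\infty}$ to each.

Write $\|h\|_\alpha=\|h\|_{L^1}+\|h\|_{C^\alpha}$ for $0<\alpha<1$. If $U$ has compact support, then
\begin{align}
\|\nabla K*h\|_{C^{1,\alpha}}&\le C\|h\|_\alpha,\label{eq:schauder}\\
\|\nabla K*(\rho_1-\rho_2)\|_{L^2}&\le C\max_i\|\rho_i\|_{L^\infty}^{1/2}\,W_2(\rho_1,\rho_2),\label{eq:loeper}
\end{align}
where $\rho_1,\rho_2$ are compactly supported probability densities. For $\Gamma$ these are the Schauder estimate and Loeper's inequality \cite{Loeper}. For $U$ they follow from Young's inequality and the identity $\nabla U*h=\nabla^2U*(\nabla\Gamma*h)$.

\subsection{Radial solutions}

Let $d=3$ and $K=\Gamma$, and let $f_0$ be invariant under simultaneous rotations of $x$ and $v$. By Newton's theorem,
\[
E_\ep(t,x)=-m(t,|x|)\frac{x}{|x|^3},\qquad m(t,r)=\frac1{4\pi}\int_{|x|<r}\rho_\ep(t,x)\,dx .
\]
The following bound is due to Horst \cite{Horst}. We include the proof to show that friction does not affect it.

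\begin{Lemma}[Velocity bound]\label{lem:horst}
Suppose that, in some units of length and time, the characteristics of a radial solution satisfy $\ddot Z+\nu\dot Z=-mZ/|Z|^3$, with $\nu\ge0$, on an interval of length $\mathcal T$. Assume that the phase-space density is at most $B$, that the initial speeds are at most $P_0$, and that $m/r^2\le M/r^2+1$. Then all speeds in the support are bounded by a constant depending only on $B$, $P_0$, $M$ and $\mathcal T$.
\end{Lemma}

\begin{proof}
Let $P$ be the largest speed up to a given time. Then $m\le CBP^3r^3$, so $m/r^2\le h(r)+1$ with $h(r)=\min(M/r^2,CP^2)$. The function $h$ is nonincreasing and $\int_0^\infty h\le CP$. Each coordinate therefore satisfies $\dot Z_i\ddot Z_i\le(h(|Z_i|)+1)|\dot Z_i|$. Integrate from the last zero of $\dot Z_i$, or from the initial time if there is none. Since $Z_i$ is monotone on this interval, $\dot Z_i^2\le P_0^2+CP+2\mathcal TP$. Summing over $i$ bounds $P$.
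\end{proof}

With the time unit $\sqrt\ep$, the lemma shows that radial solutions are global for each $\ep>0$.

\section{Uniform in $\ep$ estimates}
\label{sect:estimates}

In this section $U$ has compact support and $f_0$ is a probability density with first marginal $\rho_0$. We fix $\alpha\in(0,1)$ and a weak solution $\rho$ of \eqref{eq:aggre} on $[0,T]$ with datum $\rho_0$. We assume that $\rho$ is supported in a fixed ball and bounded in $C^\alpha$. By \eqref{eq:schauder} the field $u$ is Lipschitz in $x$, and $\rho(t)$ is the push-forward of $\rho_0$ by its flow $X(t;x)$.

The first estimate says that individuals with the same initial velocity do not meet.

\begin{Lemma}[H\"older bound for the density]\label{lem:holder}
Let $L>0$ and $4\ep L<1$. Suppose that $\|\nabla E_\ep\|_{L^\infty}\le L$ on $[0,t_1]\subset[0,T]$. Then $\|\rho_\ep(t)\|_\alpha\le\Lambda_0$ on $[0,t_1]$, where $\Lambda_0$ depends only on $L$, $T$, $\alpha$, $K$ and $f_0$.
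\end{Lemma}

\begin{proof}
Fix $v$ and $x\ne x'$, and put $D(t)=X_\ep(t;x,v)-X_\ep(t;x',v)$. Then $\dot D(0)=0$. As long as $|\dot D|\le2L|D|$, we have $|D(t')|\le e^{2L(t-t')}|D(t)|$ for $t'\le t$. Hence \eqref{eq:vel} gives
\[
|\dot D(t)|\le\frac{L}{1-2\ep L}|D(t)|<2L|D(t)| .
\]
So the inequality persists on $[0,t_1]$. Therefore $x\mapsto X_\ep(t;x,v)$ is a diffeomorphism of $\R^d$, and it and its inverse have Lipschitz constant at most $e^{2LT}$. Its Jacobian matrix $Q$ satisfies
\[
Q(t)=\mathrm{Id}+\int_0^t\big(1-e^{-(t-t')/\ep}\big)\nabla E_\ep(t',X_\ep(t'))\,Q(t')\,dt' .
\]
Taking differences in $x$ and applying Gr\"onwall's lemma gives $[Q(t)]_{C^\alpha}\le C\int_0^t[\nabla E_\ep]_{C^\alpha}\,dt'$. Now
\[
\rho_\ep(t,y)=\int\frac{f_0(x,v)}{\det Q(t;x,v)}\bigg|_{x=X_\ep(t;\cdot,v)^{-1}(y)}dv,\qquad \det Q\ge e^{-2dLT}.
\]
With \eqref{eq:schauder} this yields $\|\rho_\ep(t)\|_\alpha\le C\big(1+\int_0^t\|\rho_\ep\|_\alpha\,dt'\big)$, and Gr\"onwall's lemma concludes the proof.
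\end{proof}

\begin{Proposition}[Main estimate]\label{prop:main}
For small $\ep$ the solution $f_\ep$ exists on $[0,T]$, and $\|\rho_\ep\|_\alpha$ is bounded there uniformly in $\ep$. Moreover
\begin{equation}\label{eq:main}
\|X_\ep-X\|_{L^2(f_0)}+\|E_\ep(t,X_\ep)-u(t,X)\|_{L^2(f_0)}\le C\ep\qquad\text{on }[0,T],
\end{equation}
and $\sup_t\|\rho_\ep-\rho\|_\beta\to0$ for every $\beta\in(0,\alpha)$.
\end{Proposition}

\begin{proof}
Let $L=1+\|\nabla u\|_{L^\infty}$ and take $\Lambda_0\ge\|\rho_0\|_\alpha$ from Lemma \ref{lem:holder}. Consider an interval $[0,t_1]$ on which $\|\rho_\ep\|_\alpha\le2\Lambda_0$. By \eqref{eq:schauder} and \eqref{eq:vel}, the velocities and positions in the support are bounded there, uniformly in $\ep$. Since $W_2(\rho_\ep,\rho)\le\|X_\ep-X\|_{L^2(f_0)}$, inequality \eqref{eq:loeper} gives
\begin{equation}\label{eq:field}
\begin{aligned}
\|E_\ep(t,X_\ep)-u(t,X)\|_{L^2(f_0)}&\le\|\rho_\ep\|_{L^\infty}^{1/2}\|E_\ep-u\|_{L^2}+L\|X_\ep-X\|_{L^2(f_0)}\\
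&\le C\|X_\ep-X\|_{L^2(f_0)} .
\end{aligned}
\end{equation}
Then \eqref{eq:pos} and Gr\"onwall's lemma give \eqref{eq:main} on $[0,t_1]$.

Mollifying at a scale $r$, we find $\|\rho_\ep-\rho\|_{L^\infty}\le Cr^\alpha+Cr^{-d-1}\ep$. By interpolation, $\|\rho_\ep-\rho\|_\beta$ is bounded by a constant times a positive power of $\ep$. Hence $\|\nabla E_\ep\|_{L^\infty}\le L$ on $[0,t_1]$ if $\ep\le\ep_0$, where $\ep_0$ does not depend on $t_1$. Lemma \ref{lem:holder} now improves the assumed bound to $\|\rho_\ep\|_\alpha\le\Lambda_0$. This norm is continuous in time and the support stays bounded, so we may take $t_1=T$.
\end{proof}

\section{Convergence as $\ep\to0$ up to the blow-up time}
\label{sect:conv}

\begin{Theorem}[Convergence to the macroscopic equation]\label{thm:conv}
Let $d\ge2$, let $K$ satisfy \eqref{eq:K}, and let $f_0\in C^1_c(\R^{2d})$ be a probability density with first marginal $\rho_0$. Suppose that \eqref{eq:aggre} has a weak solution $\rho$ on $[0,T]$, with datum $\rho_0$, that is supported in a fixed ball and bounded in $C^\alpha$ for some $\alpha\in(0,1)$. Then for small $\ep$ the solution of \eqref{eq:kinetic} exists on $[0,T]$ and satisfies
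\[
W_2(\rho_\ep(t),\rho(t))\le C\ep,\qquad W_2\big(f_\ep(t),\,\rho(t,x)\delta(v-u(t,x))\big)\le C\big(\ep+e^{-t/\ep}\big).
\]
Moreover $\rho_\ep\to\rho$ in $C^\beta$ for $\beta<\alpha$, uniformly in time, and $X_\ep\to X$ uniformly on $[0,T]\times\operatorname{supp}f_0$. For $K=\Gamma$ these conclusions hold for every $T<T_*=1/\|\rho_0\|_{L^\infty}$.
\end{Theorem}

\begin{proof}
Suppose first that $U$ has compact support. Proposition \ref{prop:main} gives both statements about $\rho_\ep$. It also gives $E_\ep\to u$ uniformly, so $X_\ep\to X$ uniformly by \eqref{eq:pos}. The argument for \eqref{eq:field}, applied to $\rho$ at two different times, shows that $t\mapsto u(t,X(t))$ is Lipschitz with values in $L^2(f_0)$. Inserting this and \eqref{eq:main} in \eqref{eq:vel}, we get
\[
\|\dot X_\ep(t)-u(t,X(t))\|_{L^2(f_0)}\le C(\ep+e^{-t/\ep}).
\]
This proves the estimate for $f_\ep$.

For general $U$, choose $R$ such that $\rho$ is supported in $B_{R-1}$, and cut $U$ off smoothly outside $B_{2R}$. This does not change the field in $B_R$ of a density supported in $B_R$. By the uniform convergence of characteristics, the solution for the truncated potential is supported in $B_R$ for small $\ep$. It is therefore the solution of \eqref{eq:kinetic}.

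Finally, for $K=\Gamma$ and compactly supported H\"older data, a compactly supported H\"older solution of \eqref{eq:aggre} exists on $[0,T_*)$ by \cite{BLL}.
\end{proof}

\begin{rmk}
The rate is optimal. For even $K$, the centres of mass of $\rho_\ep(t)$ and $\rho(t)$ differ by exactly $\ep(1-e^{-t/\ep})\iint vf_0$.
\end{rmk}

\section{Ejection of mass at the blow-up time}
\label{sect:eject}

From now on $d=3$, $K=\Gamma$ and $f_0=\rho_0(x)g(v)$. Here $\rho_0$ and $g$ are radial probability densities in $C^1_c(\R^3)$, and $\rho_0$ is nonincreasing in $|x|$. Thus $T_*=1/\rho_0(0)$. The \emph{core} is the ball on which $\rho_0=\rho_0(0)$. We call $g$ \emph{$\eta$-concentrated} if, for some $V>0$,
\[
\{g>0\}=\{|v|<V\},\qquad\int|v|\,g\,dv\le\eta V .
\]
A Maxwellian of any temperature has this property once it is cut off far enough in its tail.

\begin{Theorem}[Ejection of mass]\label{thm:eject}
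There is an absolute constant $\eta_0>0$ with the following property. For every $\eta_0$-concentrated $g$ there is $c_g>0$ such that, for every $\rho_0$ whose core has radius $R_0>0$ and all $T_*<t_1<t_2$,
\[
\liminf_{\ep\to0}\ \min_{t\in[t_1,t_2]}\ \int_{|x|\ge e^{T_*/(2\ep)}}\rho_\ep(t,x)\,dx\ \ge\ c_g\int_{|x|\le R_0}\rho_0\,dx .
\]
\end{Theorem}

\begin{rmk}
It matters that $K$ is unbounded below. The energy $\frac\ep2\iint|v|^2f_\ep+\frac12\int(K*\rho_\ep)\rho_\ep$ decreases at the rate $\iint|v|^2f_\ep$. For an even potential that is bounded below, this keeps the second moment of $\rho_\ep$ bounded on finite time intervals, uniformly in $\ep$.
\end{rmk}

\subsection{Estimates for the collapse}

The substitution $X(t)\mapsto X(bt)/R_0$ maps solutions to solutions, with $\ep$ replaced by $\ep/b$ and the density multiplied by $b$. It changes the total mass, but preserves $T_*/\ep$ and the profile $\tg(w)=V^3g(Vw)$. We may therefore assume that $R_0=1$ and $\rho_0(0)=3\mu$, and use the notation of Section \ref{sect:ode}. We measure mass in units of $4\pi$. The core then has mass $\mu$, and we call the total mass $M$.

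A \emph{particle} is a characteristic $X$ that starts in the support of $f_0$. Its \emph{label} is $(x_0,w)=(X(0),\dot X(0)/V)$, so $|w|\le1$. Angle brackets denote integration over particles with respect to mass. A particle is \emph{ejected} if $|X(t)|\ge e^{1/\ep}$ for all $t\in[T_\ep+\ep,1/\ep]$. Let $\ej$ be the mass of the ejected particles. Since $T_*=3/2$, it suffices to show that, for $\eta_0$-concentrated $g$,
\begin{equation}\label{eq:goal}
\inf_{\rho_0}\ \liminf_{\ep\to0}\ \ej>0 ,
\end{equation}
where the infimum is over normalized data with the given profile $\tg$.

We use two systems of coordinates, and write $m$ for the enclosed mass in both. The \emph{comoving} position $Y=X/a$ is a function of $s$, and primes denote $d/ds$. By \eqref{eq:a} and \eqref{eq:s},
\begin{equation}\label{eq:Y}
Y''=F(s,|Y|)\frac{Y}{|Y|},\qquad F(s,y)=k\Big(y-\frac{m(s,y)}{\mu y^2}\Big),\qquad Y(0)=x_0,\quad Y'(0)=w .
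\end{equation}
The density $\tilde f$ of $(Y,Y')$ is constant along this flow and initially equals $\rho_0\tg$. The \emph{inner} position $Z=X/\lambda$ is a function of $\tau$, and dots on inner quantities denote $d/d\tau$. With $r=|Z|$,
\begin{equation}\label{eq:Z}
\ddot Z+\nu\dot Z=-\frac{m(\tau,r)}{r^3}Z,\qquad|Z\times\dot Z|=\frac13e^{-\nu\tau}|x_0\times w| .
\end{equation}

The collapse is very unstable, and a slight excess of mass at the edge of the core would destroy it. The next lemma shows that no excess forms.

\begin{Lemma}[The core is not compressed]\label{lem:core}
For $0\le s\le1/8$:
\begin{itemize}
\item[(a)] $\tilde f(s,y,w)=3\mu\tg(w)$ for $|y|<1-2s$, so that $F=0$ in this cone;
\item[(b)] $F\ge0$ everywhere, that is, $m(s,y)\le\mu y^3$.
\end{itemize}
\end{Lemma}

\begin{proof}
Constants in this proof may depend on $\ep$. Both claims hold at $s=0$ and are closed in $s$. Suppose that they hold on $[0,s_1]$ with $s_1<1/8$. Since $|Y|''\ge F$, every particle has $|Y|'\ge-1$ on $[0,s_1]$. The force is bounded on bounded sets. Choose $s_2\in(s_1,1/8]$ so close to $s_1$ that $(s_2-s_1)\sup|F|\le1/4$ in a ball containing all the characteristics considered below. Then every particle has $|Y|'\ge-2$ on $[0,s_2]$.

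(a) Let $D(s)$ be the supremum of $|\int\tilde f\,dw-3\mu|$ over the cone at time $s$. Then $|F|\le CD$ in the cone. Take $s\in[s_1,s_2]$, $|y|<1-2s$, and $w$ such that $\tilde f(s,y,w)\ne0$ or $\tg(w)\ne0$. In both cases the characteristic through $(y,w)$ has $|Y|'\ge-2$ on $[s_1,s]$, so it lies in the cone during that time. Hence $\tilde f(s,y,w)=3\mu\tg(Y'(s_1))$ and $|w|\le5/4$. As $\tg$ is Lipschitz,
\[
|\tilde f(s,y,w)-3\mu\tg(w)|\le C\int_{s_1}^sD .
\]
Integrating in $w$ gives $D\le C\int_{s_1}^sD$. So $D=0$ and (a) holds up to $s_2$.

(b) Compare $q=|Y|$ with the free distance $q_0=|x_0+sw|$. Particles with $|x_0|\le1/2$ stay in the cone, so $q=q_0$ for them. For the others $q,q_0\ge|x_0|/2$, and
\[
(q-q_0)''=|x_0\times w|^2(q^{-3}-q_0^{-3})+F=-\omega^2(q-q_0)+F,\qquad0\le\omega^2\le\frac{48}{|x_0|^2}\le192 .
\]
Since $\sqrt{192}/8<\pi$, Sturm's comparison theorem shows that the Green's function of this initial value problem takes values in $[0,1]$. Thus every particle satisfies
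\[
q\ge q_0-\delta(s),\qquad\delta(s)=\int_{s_1}^s\sup_yF_-(s',y)\,ds',
\]
where $F_-$ is the negative part of $F$. Freely streaming particles have density at most $3\mu$. Hence $m(s,y)\le\mu(y+\delta)^3$, which gives $F\ge-C\delta$ for $y\ge3/4$. For $y<3/4$ we have $F=0$ by (a). So $\delta'\le C\delta$ and $\delta=0$ up to $s_2$.
\end{proof}

Put $\tau_0=-1000$. By Lemma \ref{lem:ode}, at this time $A\to100$ and $s\to1/10$, so Lemma \ref{lem:core} applies up to $\tau_0$.

\begin{Lemma}[Estimates in inner variables]\label{lem:inner}
Fix $f_0$ and $n\ge2$. The following hold for all small $\ep$.
\begin{itemize}
\item[(a)] For $\tau\le1$, particles with $|x_0|\ge1+1/n$ have $r>n$. Moreover $m\le1$ for $r\le n$, and $m/r^2\le r^{-2}+1/n$ for all $r$.
\item[(b)] All speeds $|\dot Z|$ are at most $1$ at time $\tau_0$. On $[\tau_0,1]$ they are at most a constant $P\ge1$ that depends only on $\tg$.
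\item[(c)] A particle that is not ejected satisfies $\dot r\le4r^{-1/2}$ whenever $\tau\le1$ and $0<r\le n$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The characteristics of \eqref{eq:aggre} satisfy $|X|^3=|x_0|^3-3m(0,|x_0|)t$. For $|x_0|\ge1+1/n$ they stay at a distance at least $3c'>0$ from the origin on $[0,T_*)$, because $\rho_0<3\mu$ outside the core. By Theorem \ref{thm:conv}, for any fixed $c>0$ and small $\ep$, the corresponding particles have $|X|\ge2c'$ on $[0,T_*-c]$. As long as $|X|\ge c'$, their speed is at most $V+M/c'^2$, by \eqref{eq:vel}. So if $c$ is small enough, they satisfy $|X|\ge c$ on $[0,T_*+c]$. The remaining particles have mass at most $\mu(3/2)^3<1$. Thus
\begin{equation}\label{eq:mloc}
m\le1+M\,\mathbf 1_{\{r\ge c/\lambda\}}\qquad\text{for }t\le T_*+c ,
\end{equation}
and (a) follows because $\lambda\to0$.

(b) Up to $\tau_0$, Lemma \ref{lem:core} and \eqref{eq:mloc} give
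\[
|E_\ep|\le\min(\mu|x|a^{-3},|x|^{-2})+M/c^2\le a^{-2}+M/c^2 .
\]
By \eqref{eq:vel} and \eqref{eq:adot}, $|\dot X|\le V+M/c^2+|\dot a|/\mu$. In inner variables this reads $|\dot Z|\le|\dot A|/\mu+o(1)$, which tends to $3/10$ at $\tau_0$. By \eqref{eq:ident}, the density of $(Z,\dot Z)$ is at most $C\|\tg\|_{L^\infty}$ on $[\tau_0,1]$. Now apply Lemma \ref{lem:horst}.

(c) Suppose that $\dot r=p>4r_1^{-1/2}$ at some time $\tau\le1$, where $r=r_1\le n$. Then $p\ge4n^{-1/2}$. The quantity $q=\dot r+\nu r$ satisfies $\dot q\ge-m/r^2$. As long as $\dot r\ge p/2$ and $\nu r\le p/4$, inequality \eqref{eq:mloc} shows that $q$ decreases by at most
\[
\frac2p\Big(\frac1{r_1}+\frac{M\lambda}c\Big)<\frac p4 .
\]
So $q>3p/4$, and the condition $\dot r\ge p/2$ cannot fail first. The particle therefore reaches $r=p/(4\nu)$ within the inner time $1/(2\nu)$, hence before $t=T_\ep+\ep$.

While $r\ge p/(4\nu)$ we have $\dot q\ge-16M\nu^2/p^2$. Up to $t=1/\ep$ this lowers $q$ by at most $16M\nu/(\ep p)^2=o(1)$. So $q\ge p/2$, and $r$ cannot cross the level $p/(4\nu)$ downwards. In the original variables this level is
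\[
\frac{\lambda p}{4\nu}=\frac p{12V}e^{T_\ep/\ep}\ge e^{1/\ep}.
\]
Hence the particle is ejected.
\end{proof}

\subsection{Self-similar rebound in the absence of ejection}

We now describe the limiting objects that arise if \eqref{eq:goal} fails.

\begin{Definition}
A \emph{mass profile} on $(-\infty,b)$, with $0<b\le\infty$, is a measurable function $m(\tau,r)\in[0,\mu]$, nondecreasing in $r$, such that
\[
m(\tau,r)=\mu\min(r^3/\tau^2,1)\qquad\text{for }\tau<0 .
\]
Let $|x_0|<1$, $w\in\R^3$ and $J=|x_0\times w|/3>0$. A \emph{trapped orbit} with label $(x_0,w)$ is a function $r\in C^{1,1}_{\rm loc}(-\infty,b)$ that equals $\big||\tau|^{2/3}x_0+|\tau|^{1/3}w\big|$ for $\tau$ near $-\infty$ and satisfies
\begin{gather}
\ddot r=\frac{J^2}{r^3}-\frac{\tm(\tau)}{r^2},\qquad m(\tau,r-)\le\tm(\tau)\le m(\tau,r+)\quad\text{a.e.},\label{eq:orbit}\\
r\ge J^2/2,\qquad\dot r\le4r^{-1/2}.\label{eq:trap}
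\end{gather}
\end{Definition}

For $\tau\le0$ a trapped orbit is determined by its label, since $m$ is Lipschitz in $r$ at negative times.

Equation \eqref{eq:orbit} is stable under limits, in the following sense. Suppose that $m_n(\tau,\cdot)\to m(\tau,\cdot)$ at continuity points, for a.e.\ $\tau$. Let $r_n$ solve \eqref{eq:orbit} for $m_n$, possibly with a vanishing friction term and with $J_n\to J$ locally uniformly. Suppose that $r_n$, $1/r_n$ and $\tm_n$ are locally bounded, and that $\dot r_n$ is bounded at one time. Then along a subsequence $r_n\to r$ in $C^1_{\rm loc}$ and $\tm_n\to\tm$ weakly-$*$. By monotonicity in $r$, the upper and lower limits of $\tm_n(\tau)$ lie between $m(\tau,r-)$ and $m(\tau,r+)$. So $r$ solves \eqref{eq:orbit}.

\begin{Proposition}[Self-similar rebound]\label{prop:rebound}
Suppose that Theorem \ref{thm:eject} is false. Then there is a measure $\pi_*\ne\mu\delta_0$ of mass $\mu$ on $[0,4]$ with the following property. The mass profile on $\R$ given by
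\begin{equation}\label{eq:selfsim}
m(\tau,r)=\Phi(r/\tau^{2/3})\quad\text{for }\tau>0,\qquad\Phi(\xi)=\pi_*([0,\xi]),
\end{equation}
has a trapped orbit for every label with $|x_0|<1$ and $x_0\times w\ne0$.
\end{Proposition}

\begin{proof}
We divide the proof into six steps.

\smallskip
{\em Step 1. Choice of a sequence.} For each $n$ there is an $n^{-2}$-concentrated $g$ for which \eqref{eq:goal} fails. Let $P_n$ be its constant in Lemma \ref{lem:inner}(b). Choose $\rho_0$, and then $\ep$, so that:
\begin{itemize}
\item Lemma \ref{lem:inner} holds for this $n$, and the errors in Lemma \ref{lem:ode} are at most $1/n$ for $\tau\in[-n,-1/n]$;
\item $(\ej+\nu)P_n^3\le1/n$;
\item every label with $|x_0|,|w|<1$ is within $1/n$ of the label of a particle that is not ejected.
\end{itemize}
The last condition holds once $\ej$ is small in terms of $n$ and $\tg$, because $\tg>0$ in the unit ball. We omit the index $n$. Below, $o(1)$ refers to $n\to\infty$, and $c,C$ are positive absolute constants.

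\smallskip
{\em Step 2. The collapse.} Fix $\gamma\in(0,1/8)$. Let $G$ be the set of particles with $|x_0|\le1-4\gamma$ and $|w|\le1/n$, and put $\Delta(s)=\max_G(|Y-x_0|+|Y'|)$. Let $s\le1/8$. By Lemma \ref{lem:core}, a particle of $G$ feels no force if $s\le\gamma$ or $|x_0|\le1/2$. Otherwise $|Y|\ge3/8$, and the ball of radius $|Y|$ contains all particles of $G$ that started within the radius $|x_0|-2\Delta$. By Markov's inequality for $\tg$,
\[
m(s,|Y|)\ge\mu(1-1/n)(|x_0|-2\Delta)_+^3 .
\]
Hence $0\le F\le C\gamma^{-2}(\Delta+1/n)$ along this particle, as long as $\Delta\le1$. Gr\"onwall's lemma gives $\Delta\le C_\gamma/n$ on $[0,1/8]$. Now let $\gamma\to0$ slowly with $n$. We obtain $\beta=o(1)$ such that $\Delta\le\beta$ on $[0,1/8]$, and such that the particles outside $G$ with $|x_0|\le1+1/n$ have mass at most $\beta$.

Next fix $S$ and put $\delta(s)=\sqrt\beta\,e^{bs}$. We claim that for $1/8\le s\le S$,
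\[
|Y-x_0|\le\delta/|x_0|^2\qquad\text{for all particles of $G$ with }|x_0|^3\ge2\delta .
\]
While this holds, these particles satisfy $|Y|\ge|x_0|/2$ and $\big||Y|^3-|x_0|^3\big|\le C\delta$. All other particles in the region $r\le n$ have mass at most $C\delta$. So $|m-\mu\min(y^3,1)|\le C\delta$ in that region. By \eqref{eq:Y}, the particles in the claim satisfy $|Y''|\le C\delta/|x_0|^2$. As $\delta$ is increasing, this also holds at all earlier times in $[1/8,s]$. Two integrations give
\[
|Y-x_0|\le(1+S)\beta+Cb^{-2}\delta/|x_0|^2 .
\]
This is at most half the claimed bound if $b$ is a large absolute constant and $n$ is large. The claim follows by continuity. In inner variables, we have shown that
\begin{equation}\label{eq:cold}
m(\tau,r)\to\mu\min(r^3/\tau^2,1)\qquad\text{for all }\tau<0,\ r>0 .
\end{equation}

\smallskip
{\em Step 3. Energy and virial identities.} Let $\chi(r)\in[0,1]$ be smooth, equal to $1$ for $r\le1000$ and to $0$ for $r\ge2000$. We first show that
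\begin{equation}\label{eq:annulus}
\av{(1+|\dot Z|^3)\mathbf 1_{\{1000\le r\le2000\}}}=o(1)\qquad\text{uniformly on }[\tau_0,1].
\end{equation}
Ejected particles contribute at most $2\ej P_n^3$. For the others, $r^{3/2}$ grows at a rate at most $6$ while $r\le n$. So such a particle in the annulus has had $r\ge500$ since $\tau_0$. By Lemma \ref{lem:inner}, its speed is at most $2$ and $|x_0|\le1+1/n$. It is not in $G$, because $r(\tau_0)\le101$ on $G$. These particles have mass at most $\beta$, and \eqref{eq:annulus} follows.

Define
\[
H=\av{\chi(\tfrac12|\dot Z|^2-m/r)},\qquad I=\av{\chi r^2}.
\]
For $\psi=\chi/r$, the quantity $\av{\psi m}$ is one half of the integral of $\psi(\max(r_1,r_2))$ over pairs of particles. Its time derivative is therefore $\av{\psi'(r)\dot rm}$. Together with \eqref{eq:Z} and \eqref{eq:annulus}, this gives
\[
\dot H=\av{\chi'(r)\dot r(\tfrac12|\dot Z|^2-m/r)}-\nu\av{\chi|\dot Z|^2}=o(1).
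\]
At time $\tau_0$ the integrand of $H$ is bounded, by Lemmas \ref{lem:core} and \ref{lem:inner}(b). On $G$ it equals $|x_0|^2(\frac12\dot A^2-\mu/A)+o(1)=o(1)$. Hence $H=o(1)$ on $[\tau_0,1]$. Differentiating $I$ and using \eqref{eq:annulus} again, we obtain, uniformly on $[\tau_0,1]$,
\begin{equation}\label{eq:virial}
\dot I=2\av{\chi r\dot r}+o(1),\qquad
\ddot I=\av{\chi|\dot Z|^2}+o(1)=2\av{\chi m/r}+o(1).
\end{equation}

\smallskip
{\em Step 4. The rebound.} Fix $\gamma>0$. By \eqref{eq:cold}, the particles with $r\le\gamma^{2/3}$ at time $-\gamma$ have mass $\mu+o(1)$. Those that are not ejected satisfy $r^{3/2}\le6\tau+7\gamma$ on $[0,1]$. The whole region $r\le n$ contains mass at most $\mu+o(1)$. Since $\gamma$ is arbitrary, $I(0)=o(1)$, and $m(\tau,4\tau^{2/3})=\mu+o(1)$ locally uniformly in $(0,1]$. All error terms in the rest of this step are locally uniform in $(0,1]$.

By \eqref{eq:virial} and Lemma \ref{lem:inner}(c),
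\[
I\le C\tau^{4/3}+o(1),\qquad\dot I\le C\tau^{1/3}+o(1),\qquad\ddot I\ge c\tau^{-2/3}-o(1).
\]
For the last bound we used $2\av{\chi m/r}\ge m(\tau,R)^2/R$ with $R=4\tau^{2/3}$. Moreover $I\ge0$, $I(0)=o(1)$, and $\ddot I\ge-o(1)$ on all of $[0,1]$. Hence $\dot I\ge-o(1)$. Integrating twice from $\tau/2$ then gives $I\ge c\tau^{4/3}-o(1)$.

It follows that $\Theta=\tau^{-1/3}\dot I-\frac13\tau^{-4/3}I$ satisfies $|\Theta|\le C+o(1)$. By \eqref{eq:virial},
\begin{equation}\label{eq:mono}
\dot\Theta=\tau^{-1/3}\Big(\ddot I-\frac{2\dot I}{3\tau}+\frac{4I}{9\tau^2}\Big)
=\tau^{-1/3}\Big\langle\chi\Big|\dot Z-\frac{2Z}{3\tau}\Big|^2\Big\rangle+o(1).
\end{equation}
Put $\xi=r/\tau^{2/3}$. The main term on the right is at least $\tau\av{\chi\dot\xi^2}$. Let $\pi_\tau$ be the distribution of $\xi$ with respect to mass weighted by $\chi$, and let ${\rm d}$ be the bounded Lipschitz distance. By \eqref{eq:annulus}, \eqref{eq:mono} and the Cauchy--Schwarz inequality,
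\begin{equation}\label{eq:dist}
{\rm d}(\pi_{\tau_1},\pi_{\tau_2})^2\le\log(\tau_2/\tau_1)\,\big(\Theta(\tau_2)-\Theta(\tau_1)\big)+o(1),\qquad0<\tau_1<\tau_2\le1 .
\end{equation}

By the theorems of Helly and Arzel\`a--Ascoli, along a subsequence $\Theta$ and $\pi_\tau$ converge for every $\tau\in(0,1]$. We keep the same names for the limits. The limit $\Theta$ is bounded and nondecreasing, and \eqref{eq:dist} holds without the error term. Each $\pi_\tau$ has mass $\mu$, is supported in $[0,4]$, and has second moment at least $c$. Together with \eqref{eq:cold}, these measures define a mass profile $m_\infty$ on $(-\infty,1)$. For each $\tau\ne0$, the enclosed masses converge to $m_\infty(\tau,\cdot)$ at its continuity points.

\smallskip
{\em Step 5. Trapped orbits.} Fix a label with $|x_0|,|w|<1$ and $J>0$. By Step 1 there are non-ejected particles whose labels converge to it. By Lemma \ref{lem:core} they move freely in comoving variables on a fixed initial interval of $s$. So, for $\tau$ near $-\infty$, $Z$ converges in $C^1_{\rm loc}$ to $|\tau|^{2/3}x_0+|\tau|^{1/3}w$. In particular $\frac12|\dot Z|^2<1/r$ at any fixed, sufficiently negative time, for large $n$. From that time on $r$ is bounded above, by Lemma \ref{lem:inner}(c), and $m\le1$ along the trajectory.

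We also need a lower bound on $r$. The quantity $\frac12|\dot Z|^2-1/r$ does not increase while $\dot r<0$. If an interval with $\dot r<0$ begins at a zero of $\dot r$, then $\ddot r\le0$ there. This means $|\dot Z|^2\le m/r$, so the quantity is negative at that moment. Hence $|\dot Z|^2\le2/r$ whenever $\dot r<0$, which implies $r\ge|Z\times\dot Z|^2/2$. Since $|Z\times\dot Z|$ decreases, the last bound holds at all times from the chosen one on. By the stability of \eqref{eq:orbit}, a subsequence converges to a trapped orbit for $m_\infty$.

\smallskip
{\em Step 6. Rescaling.} Choose $\ell_j\to0$ such that $\pi_{\ell_j}$ converges to a measure $\pi_*$. Its second moment is positive. Since $\Theta$ has a finite limit at $0$, inequality \eqref{eq:dist} gives $\pi_{\ell_j\tau}\to\pi_*$ for every $\tau>0$. So the profiles $m_\infty(\ell_j\tau,\ell_j^{2/3}r)$ converge to \eqref{eq:selfsim}.

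Given $|x_0|<1$ and any $w$ with $x_0\times w\ne0$, let $r_j$ be a trapped orbit for $m_\infty$ with label $(x_0,\ell_j^{1/3}w)$. Then $\ell_j^{-2/3}r_j(\ell_j\tau)$ is a trapped orbit on $(-\infty,1/\ell_j)$ for the rescaled profile, with label $(x_0,w)$. These orbits coincide for $\tau\le0$. By \eqref{eq:trap} and the stability of \eqref{eq:orbit}, a subsequence converges to a trapped orbit for \eqref{eq:selfsim}.
\end{proof}

\subsection{Escape of the late arrivals}

\begin{proof}[Proof of Theorem \ref{thm:eject}]
Suppose that the theorem is false, and take the profile of Proposition \ref{prop:rebound}. Since $\pi_*\ne\mu\delta_0$, there is $c_1\in(0,1)$ with $\Phi(c_1)\le\mu-c_1$. For a trapped orbit define
\[
\mathcal E=\frac12\Big(\dot r^2+\frac{J^2}{r^2}\Big)+\phi(\tau,r),\qquad\phi(\tau,r)=-\int_r^\infty\frac{m(\tau,r')}{r'^2}\,dr' .
\]

{\em Step 1. The energy increases and stays nonpositive.} For $\tau>0$ we have $\phi=\tau^{-2/3}\varphi(\xi)$ with $\xi=r/\tau^{2/3}$. Here $\varphi$ is locally Lipschitz, and $\varphi'=\Phi/\xi^2$ outside the countable set of jumps of $\Phi$. At almost every time at which $\xi$ lies in this set, $\dot\xi=0$. Hence $\frac d{d\tau}\varphi(\xi)=\tm\dot\xi/\xi^2$ a.e., and \eqref{eq:orbit} gives
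\begin{equation}\label{eq:gain}
\dot{\mathcal E}=-\frac2{3\tau}\Big(\phi+\frac\tm r\Big)=\frac2{3\tau}\int_r^\infty\frac{m(\tau,r')-\tm}{r'^2}\,dr'\ge0 .
\end{equation}
Since $\tm/r\le-\phi$, we also have
\[
\frac{d^2}{d\tau^2}\frac{r^2}2=2\mathcal E-2\phi-\frac\tm r\ge2\mathcal E .
\]
If $\mathcal E$ were ever positive, $r$ would grow at least linearly. This contradicts \eqref{eq:trap}, which gives $r=O(\tau^{2/3})$. So $\mathcal E\le0$ for $\tau\ge0$. Therefore $\dot r^2\le2\mu/r$, that is, $|\frac d{d\tau}r^{3/2}|\le1$.

\smallskip
{\em Step 2. Some orbits arrive late with almost zero energy.} Let $\mathbf e$ be a unit vector, let $0<h<1/2$, and take $x_0=(1-2h)\mathbf e$ and $w=2h\mathbf e$. In the field of the collapsing ball this particle moves along
\[
r=(1-2h)|\tau|^{2/3}+2h|\tau|^{1/3}
\]
until it leaves the ball at $\tau=-1$. At that time $r=1$ and $\dot r=-\frac23(1-h)$. Its energy is $-\mu\sigma$, with $\sigma=2h-h^2$. Outside the ball it follows a Kepler orbit, so
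\[
\frac d{d\tau}\big(r^{3/2}-|\tau|\big)=1-\sqrt{1-\sigma r}\in(0,\sigma].
\]
Thus it stays outside, and at $\tau=0$ it has $0<r\le\sigma^{2/3}$, $\dot r<0$ and $|\mathcal E|r\le\mu\sigma^{5/3}$.

This trajectory avoids the origin up to $\tau=0$, so its state at $\tau=0$ depends continuously on the label. Perturb $w$ slightly in a direction orthogonal to $\mathbf e$, so that $J>0$. The profile, $|\mathcal E(0)|r(0)$ and $J^2/r(0)$ are invariant under the scaling of Step 6 above. After rescaling we obtain trapped orbits with
\[
r(0)=1,\qquad\dot r(0)<0,
\]
for which $J>0$ and $|\mathcal E(0)|$ are as small as we like.

\smallskip
{\em Step 3. These orbits gain a definite amount of energy.} The squared speed $\dot r^2+J^2/r^2$ equals $\frac49+2\mathcal E(0)\ge\frac29$ at $\tau=0$, and does not decrease while $\dot r\le0$. Hence $\dot r\le-1/3$ until $r$ reaches $3J$. This happens at a time $\tau_1\le3$. By Step 1, $\tau_1\ge1-(3J)^{3/2}\ge1/2$.

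Put $c_2=c_1^{3/2}/4$ and take $J$ so small that $(3J)^{3/2}\le c_2$. On $[\tau_1,\tau_1+c_2]$ we have $r^{3/2}\le2c_2\le c_1^{3/2}\tau$. So $\xi\le c_1$ and $\tm\le\mu-c_1$ there. On the other hand, $m(\tau,r')=\mu$ for $r'\ge4\tau^{2/3}$. Since $\tau\le4$ on this interval, \eqref{eq:gain} gives
\[
\mathcal E(\tau_1+c_2)\ge\mathcal E(0)+\int_{\tau_1}^{\tau_1+c_2}\frac{c_1}{6\tau^{5/3}}\,d\tau\ge\mathcal E(0)+\frac{c_1c_2}{6\cdot4^{5/3}} .
\]
The right side is positive when $|\mathcal E(0)|$ is small. This contradicts Step 1.
\end{proof}

\subsection{Generic data}

Let $\mathcal X$ be the set of radial, nonincreasing probability densities of class $C^1$ supported in the closed unit ball of $\R^3$. It is a complete metric space for the $C^1$ distance.

\begin{Corollary}[The blow-up time is sharp]\label{cor:generic}
Fix an $\eta_0$-concentrated $g$. For every $\rho_0$ in a dense $G_\delta$ subset of $\mathcal X$,
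\[
W_1(\rho_\ep(t),\rho(t))=O(\ep)\quad\text{for all }t<T_*,\qquad
\limsup_{\ep\to0}\int|x|\rho_\ep(t,x)\,dx=\infty\quad\text{for all }t>T_* .
\]
\end{Corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:conv}. Let $\mathcal O_j$ be the set of $\rho_0\in\mathcal X$ for which there is $\ep<1/j$ such that the first moment of $\rho_\ep(t)$ exceeds $j$ on $[T_*+1/j,T_*+j]$.

For fixed $\ep$, Lemma \ref{lem:horst} bounds $\rho_\ep$ on finite time intervals, locally uniformly in $\rho_0$. Then \eqref{eq:loeper} and Gr\"onwall's lemma, applied as in \eqref{eq:field} to two solutions of \eqref{eq:char}, show that $f_\ep$ depends continuously on $\rho_0$ in $W_2$, locally uniformly in time. Since $T_*$ is also continuous in $\rho_0$, the set $\mathcal O_j$ is open.

By Theorem \ref{thm:eject}, $\mathcal O_j$ contains every density that is constant near the origin. Such densities are dense in $\mathcal X$: as $\nabla\rho_0(0)=0$, one can cut off the radial derivative near the origin and renormalize. By Baire's theorem, $\bigcap_j\mathcal O_j$ is a dense $G_\delta$ set, and it has the required property.
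\end{proof}

\end{document}
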